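\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsthm,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the classification for HMHF and NLH]{A short proof of the classification for the $2$-equivariant harmonic map heat flow and the radial energy-critical heat equation in dimension $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong and Kim recently classified the finite-energy $2$-equivariant harmonic map heat flows from $\R^2$ to $\mathbb S^2$ and the $\dot H^1$-bounded radial solutions of the energy-critical heat equation on $\R^6$. We give a short proof of both theorems. It covers global existence, the signs of the bubbles, the formula for the largest scale, and the exponential and iterated-exponential laws for the other scales. Like the original proof, it starts from soliton resolution. We then linearize around one bubble at a time and never estimate a multi-bubble profile. All conclusions follow from one weighted inequality on the line and one modulation identity, which we apply with three explicit cutoffs.
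\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the $2$-equivariant harmonic map heat flow
\begin{equation}\tag{HMHF}\label{HMHF}
v_t=v_{rr}+\frac1rv_r-\frac2{r^2}\sin(2v)
\end{equation}
and the radial energy-critical heat equation in six dimensions,
\begin{equation}\tag{NLH}\label{NLH}
u_t=u_{rr}+\frac5ru_r+|u|u .
\end{equation}
Here $r>0$, and $t$ ranges over the maximal interval of existence $[0,T_+)$.

By work of Jendrej--Lawrie \cite{JL} and Aryan \cite{Aryan}, solutions that stay bounded in the energy space split into bubbles at separated scales as $t\to T_+$. The possible signs and scales were found by K.~Kim and Merle \cite{KM} for equivariance indices at least $3$ and dimensions at least $7$. For index $1$ and dimensions $3,4,5$, T.~Kim \cite{Kim} showed that at most one bubble forms. The remaining cases \eqref{HMHF} and \eqref{NLH} were settled by Jeong and T.~Kim \cite{JK}. Our purpose is to give a simpler proof of their two classification theorems.

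\subsection{The harmonic map heat flow}

Equation \eqref{HMHF} governs the polar angle of a map $\R^2\to\mathbb S^2$ of the form $(e^{2i\theta}\sin v,\cos v)$. Its energy is $E(v)=\pi\int_0^\infty(v_r^2+4r^{-2}\sin^2v)\,r\,dr$. For integers $\ell,m$, let $\calE_{\ell,m}$ be the set of finite-energy functions with $v(0)=\ell\pi$ and $v(\infty)=m\pi$. The space $\calE=\calE_{0,0}$ carries the norm
\[
\|h\|_\calE^2=\int_0^\infty(h_r^2+r^{-2}h^2)\,r\,dr .
\]
The bubble is $Q(r)=2\arctan(r^2)$. For any function $h$ we write $h_{[\la]}(r)=h(r/\la)$, and $\log^{(p)}$ is the logarithm iterated $p$ times.

Near a single bubble, Gustafson, Nakanishi, and Tsai \cite{GNT} discovered that the scale is driven by the tail of the initial datum. The following theorem covers all finite-energy data.

\begin{thm}[Classification for \eqref{HMHF}, {\cite[Theorem 1.1]{JK}}]\label{thm:HMHF}
Let $v_0\in\calE_{\ell,m}$, and put $N=|m-\ell|$ and $\iota=\sgn(m-\ell)$. The solution of \eqref{HMHF} with datum $v_0$ is global. There are $t_*\ge1$, $L>0$, and continuous functions $\la_1,\dots,\la_N:[t_*,\infty)\to(0,\infty)$ such that
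\[
\Big\|v(t)-\ell\pi-\iota\sum_{j=1}^NQ_{[\la_j(t)]}\Big\|_\calE\to0\quad\text{as }t\to\infty .
\]
With $\mathbf D_0=\partial_rv_0+\frac2r\sin(v_0-m\pi)$ and any $T_0\ge t_*$, we have, as $t\to\infty$,
\begin{align*}
\la_1(t)&=(L+o(1))\exp\Big\{-\frac\iota\pi\int_1^{\sqrt t}\mathbf D_0(r)\,dr\Big\},&&N\ge1,\\
\log\la_2(t)^{-1}&=\Big(\frac{16}\pi+o(1)\Big)\int_{T_0}^t\frac{ds}{\la_1(s)^2},&&N\ge2,\\
\log^{(k-1)}\la_k(t)^{-1}&=\Big(\frac{32}\pi+o(1)\Big)\int_{T_0}^t\frac{ds}{\la_1(s)^2},&&3\le k\le N.
\end{align*}
\end{thm}

\subsection{The energy-critical nonlinear heat equation}

For \eqref{NLH} the energy space is $\dot H^1=\dot H^1(\R^6)$, and the bubbles are $W_\la=\la^{-2}W(r/\la)$ with $W(r)=(1+r^2/24)^{-2}$. Harada studied the flow near $W$ in \cite{Harada26}. His blow-up solution in \cite{Harada20} shows that the boundedness hypothesis below is needed.

\begin{thm}[Classification for \eqref{NLH}, {\cite[Theorem 1.2]{JK}}]\label{thm:NLH}
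Let $u$ be the solution of \eqref{NLH} with radial datum $u_0\in\dot H^1$, and suppose that $\sup_{t<T_+}\|u(t)\|_{\dot H^1}<\infty$. Then $T_+=\infty$. There are $N\ge0$, $\iota\in\{\pm1\}$, $t_*\ge1$, $L>0$, and continuous functions $\la_1,\dots,\la_N:[t_*,\infty)\to(0,\infty)$ such that
\[
\Big\|u(t)-\iota\sum_{j=1}^N(-1)^{j-1}W_{\la_j(t)}\Big\|_{\dot H^1}\to0\quad\text{as }t\to\infty .
\]
For any $T_0\ge t_*$, we have, as $t\to\infty$,
\begin{align*}
\la_1(t)&=(L+o(1))\exp\Big\{\frac{5\iota}{16}\int_1^{\sqrt t}u_0(r)\,r\,dr\Big\},&&N\ge1,\\
\log\la_2(t)^{-1}&=\Big(\frac54+o(1)\Big)\int_{T_0}^t\frac{ds}{\la_1(s)^2},&&N\ge2,\\
\log^{(k-1)}\la_k(t)^{-1}&=\Big(\frac52+o(1)\Big)\int_{T_0}^t\frac{ds}{\la_1(s)^2},&&3\le k\le N.
\end{align*}
\end{thm}

Jeong and Kim also construct solutions of \eqref{NLH} with any given number of bubbles. That existence theorem plays no role in the classification, and we do not reprove it.

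\subsection{Discussion of the results}

\begin{rem}[Comparison with the original proof]
We use the Cauchy theory and soliton resolution, as \cite{JK} does, and no result of \cite{JK}. Three parts of that proof become unnecessary.
\begin{enumerate}
\item In \cite{JK}, a spacetime bound for the remainder and the interactions is proved first. This takes interaction estimates and coercivity for the $N$-bubble profile, and an exterior argument when $T_+<\infty$. Here the smaller bubbles are simply part of the remainder. Their contribution is integrable in time because of the decay law already proved for them.
\item There, the modulation parameters solve a coupled system, and the inner laws come from testing with differences of scaling directions. Here each scale solves its own scalar equation, and the interaction constant is read off from a flux.
\item There, the largest scale is obtained from a heat equation for an exterior Bogomol'nyi-type quantity, through Duhamel's formula and Fourier--Bessel estimates. Here it comes from the same identity as the inner scales, with the cutoff $(1+r^2/4)e^{-r^2/4}$.
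\end{enumerate}
\end{rem}

\begin{rem}[Ideas from earlier work]
Controlling the remainder by the dissipation, and correcting $\log\la$ by a pairing with the scaling direction, are established techniques \cite{GNT,CMR,KM,JK}. Compactly supported orthogonality conditions and weighted bounds for the linearized operator appear in \cite{GNT}, and Lemma~\ref{lem:coer} is an elementary instance of Fredholm theory with exponential weights \cite{LM}. Truncated scaling directions are familiar from wave maps \cite{RR,JLwave}. Excluding blow-up with a fixed cutoff follows \cite{JK}; see also Samuelian \cite{Sam} for the disk. Testing against a backward heat flow and using Hardy's inequality in time go back to \cite[Section~9]{GNT}. The closing iteration of logarithms is the one in \cite{JK}. What we add is the induction over single bubbles, the weight that makes it work, and the use of one identity with explicit cutoffs for all the scales.
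\end{rem}

\subsection{Statement of soliton resolution}

For \eqref{NLH} we set
\[
v=r^2u,\qquad Q=r^2W,\qquad \ell=0 .
\]
Then $r^2W_\la=Q_{[\la]}$ and $\|u\|_{\dot H^1}\sim\|v\|_\calE$, so both models can be described in terms of $v$. Solutions are continuous in time with values in the energy class, and they are classical for $t,r>0$. Under the hypotheses of either theorem, the energy identity gives
\begin{equation}\label{eq:diss}
\int_0^{T_+}\delta(t)^2dt<\infty,\qquad\text{where}\quad\delta(t)^2\coloneqq\int_0^\infty v_t(t,r)^2\,r\,dr .
\end{equation}
See Section~2.1 of \cite{JL} and of \cite{Aryan} for these facts.

\begin{prop}[Soliton resolution, {\cite[Theorem 1]{JL}, \cite[Theorem 1.1]{Aryan}}]\label{prop:res}
Under the hypotheses of Theorem~\ref{thm:HMHF} or Theorem~\ref{thm:NLH}, there are $N\ge0$, signs $\iota_1,\dots,\iota_N$, positive continuous functions $\hat\la_1,\dots,\hat\la_N$ defined near $T_+$, and a function $v^*$ such that
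\[
\Big\|v(t)-\ell\pi-\sum_{j=1}^N\iota_jQ_{[\hat\la_j(t)]}-v^*\Big\|_\calE
+\sum_{j=2}^N\frac{\hat\la_j(t)}{\hat\la_{j-1}(t)}
+\frac{\hat\la_1(t)}{\sqrt{\min\{t,T_+-t\}}}\to0
\]
as $t\to T_+$. If $T_+=\infty$, then $v^*=0$. If $T_+<\infty$, then $N\ge1$, and $v^*\in\calE_{0,m^*}$ for some integer $m^*$, with $m^*=0$ for \eqref{NLH}.
\end{prop}

\subsection{Strategy of the proof}

Fix $k$, and let $g$ be the difference between the solution and its $k$-th bubble, of scale $\la=\la_k$. We measure $g$ in $L^2(dr/r)$ with the weight
\[
\omega=\frac r{r^2+\la^2}.
\]
Since $\omega\le1/r$, the dissipation controls the weighted norm of $g$. Since $\omega\le r/\la^2$, all the smaller bubbles together cost only $\la_{k+1}/\la_k^2$. Finally, $\omega^2$ dominates the normalized scaling direction, so this norm suffices for the quadratic error in the modulation equation.

That equation says that a corrected version of $\log\la$ changes mainly by a flux through a cutoff. We place the cutoff in three ways.
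\begin{itemize}
\item At radius $\epsilon\la_{k-1}$, the flux is produced by the next larger bubble. This gives the sign and the law of $\la_k$. The law implies $\la_k/\la_{k-1}^2\in L^2_t$, which allows us to pass from $k$ to $k-1$.
\item At a fixed radius, with $k=1$, the flux is bounded. This rules out $T_+<\infty$.
\item For a Gaussian cutoff shrinking at the parabolic rate, the flux is exactly zero. This gives the law of $\la_1$.
\end{itemize}

\section{Notation and preliminaries}

\subsection{Notation}

Implicit constants may depend on the solution, but not on time or on the parameters $\epsilon,R,S,T$ introduced below, unless a subscript says so. The symbol $o(1)$ refers to $t\to T_+$.

Let $x=\log r$, so that $h_x=rh_r$. An integral with no differential is taken with respect to $dx=dr/r$. The spaces $L^p$ and $H^1$ refer to the variable $x$, and $\|\cdot\|$ is the norm of $L^2$. Thus
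\[
\|h\|_\calE=\|h\|_{H^1},\qquad\delta=\|rv_t\|,\qquad\|h\|_{L^\infty(r<S)}\le\|h\|_{H^1(r<S)}.
\]
The function $v^*$ is bounded. It also satisfies
\begin{equation}\label{eq:body}
\|v^*\|_{H^1(r<S)}\to0\quad\text{as }S\to0;
\end{equation}
for \eqref{HMHF} this holds because $|v^*|\le2|\sin v^*|$ near $r=0$. We fix a smooth function $0\le\chi\le1$ with $\chi=1$ for $r\le1$ and $\chi=0$ for $r\ge2$, and we set $\chi_{[\infty]}=1$.

Both equations read
\begin{equation}\label{eq:main}
r^2v_t=v_{xx}-f(v),
\end{equation}
and $Q_{xx}=f(Q)$. The next table defines $f$, a test function $\psi$, and three constants. In it, $z=r^2/(24+r^2)$, so that $z_x=2z(1-z)$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c}
&f(v)&Q&\psi&Q_\infty&a&\gamma\\\hline
\text{\eqref{HMHF}}&2\sin2v&2\arctan(r^2)&\frac1\pi(1-\cos Q)&\pi&2&\frac2\pi\\
\text{\eqref{NLH}}&4v-|v|v&24z(1-z)&\frac5{16}z^2(1-2z)&0&1&-\frac5{16}
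\end{array}
\]
In both cases $f$ is odd, $f(v+Q_\infty)=f(v)$, $f'$ is Lipschitz, and $f'(0)=4$. Also,
\begin{equation}\label{eq:Q}
\begin{gathered}
|Q|+|Q_x|\lesssim\min\{1,r^2\},\qquad|Q-Q_\infty|+|Q_x|\lesssim\min\{1,r^{-2}\},\\
Q=ar^2+O(r^4).
\end{gathered}
\end{equation}

The function $\psi$ is the multiple of $r^2Q_x$ for which
\begin{equation}\label{eq:norm}
\int\psi\,Q_x=1 .
\end{equation}
Indeed, $r^2Q_x$ equals $2(1-\cos Q)$ and $1152z^2(1-2z)$ in the two cases. The integral in \eqref{eq:norm} is $\frac1\pi\int_0^\pi(1-\cos Q)\,dQ$ and $\frac{15}2\int_0^1z^2(1-2z)^2dz$, respectively.

For $\la>0$ we put
\[
\calL_\la=-\partial_x^2+f'(Q_{[\la]}),\qquad\omega_\la=\frac r{r^2+\la^2}.
\]
Differentiating $Q_{xx}=f(Q)$ shows that $\calL_\la(r^{-2}\psi_{[\la]})=0$. The explicit formulas give
\begin{gather}
\omega_\la\le\min\{r^{-1},r\la^{-2}\},\qquad\|\omega_\la\|\sim\la^{-1},\label{eq:omega}\\
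|\psi_{[\la]}|\lesssim r^2\omega_\la^2,\qquad|\partial_x\psi_{[\la]}|\lesssim\la^2\omega_\la^2,\qquad|\psi_{[\la]}-\gamma|\lesssim\la^2r^{-2}.\label{eq:psi}
\end{gather}
Finally, we fix a smooth function $Z$ with compact support in $\{0<r<1\}$ and $\int ZQ_x=1$.

\subsection{Coercivity}

The only linear estimate we need involves a single bubble.

\begin{lem}[Weighted coercivity]\label{lem:coer}
If $h$ is a bounded $C^2$ function with $\int Z_{[\la]}h=0$, then
\[
\|\omega_\la h\|\lesssim\|\omega_\la\calL_\la h\| .
\]
\end{lem}

\begin{proof}
By scaling we may take $\la=1$. Let $X$ be the Hilbert space with norm $\|\omega_1h\|$; it contains the bounded functions. We may assume that $\calL_1h\in X$. Write $\calL_1=-\partial_x^2+4-V$, where $|V|\lesssim\omega_1^2$ by \eqref{eq:Q}. Let $K=(-\partial_x^2+4)^{-1}$ be convolution with $\frac14e^{-2|x|}$.

Since $|\partial_x\log\omega_1|\le1$, the kernel of $\omega_1K\omega_1^{-1}$ is at most $e^{-|x-y|}$. Hence $K$ is bounded on $X$, and $KV$ is Hilbert--Schmidt on $X$. No nonzero combination of $e^{2x}$ and $e^{-2x}$ lies in $X$, so
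\[
(I-KV)h=K\calL_1h .
\]

Suppose that $h_0\in X$ and $h_0=KVh_0$. Then $Vh_0\in L^2$, so $h_0\in H^2$ and $\calL_1h_0=0$. The Wronskian of $h_0$ and $Q_x$ is constant and integrable, hence zero, and $h_0$ is a multiple of $Q_x$. Therefore $I-KV$ is injective on the closed hyperplane $\{\int Zh=0\}$. As $KV$ is compact, $I-KV$ is bounded below on this hyperplane, which proves the lemma.
\end{proof}

\section{Decomposition and remainder estimate}

From now on we fix a solution as in Proposition~\ref{prop:res}, with $N\ge1$. For $1\le k\le N$ define
\[
v_k\coloneqq\iota_k\Big(v-\ell\pi-Q_\infty\sum_{j>k}\iota_j\Big).
\]
By the symmetries of $f$, each $v_k$ solves \eqref{eq:main}.

\subsection{Decomposition}

We choose the scales independently of one another.

\begin{prop}[Choice of scales]\label{prop:dec}
There are $t_*\in(0,T_+)$ and positive $C^1$ functions $\la_k$ on $[t_*,T_+)$ such that $\la_k/\hat\la_k\to1$ and $g_k\coloneqq v_k-Q_{[\la_k]}$ satisfies
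\begin{equation}\label{eq:orth}
\int Z_{[\la_k]}g_k=0,\qquad|\la_{k,t}|\lesssim\delta .
\end{equation}
\end{prop}

\begin{proof}
Let $F(t,\la)=\int Z_{[\la]}v_k(t)-\int ZQ$. By Proposition~\ref{prop:res} and \eqref{eq:body}, $v_k(t,\hat\la_k(t)r)\to Q(r)$ locally uniformly on $(0,\infty)$. Hence $s\mapsto F(t,e^s\hat\la_k(t))$ converges in $C^1([-1,1])$ to the function $s\mapsto\int Z(r)(Q(e^sr)-Q(r))$. At $s=0$ this limit vanishes and has derivative $1$.

For $t$ near $T_+$ there is therefore exactly one zero $s(t)$ in a fixed small neighborhood of $0$. It tends to $0$, and $\la\partial_\la F\ge\frac12$ there. Put $\la_k=e^s\hat\la_k$. Since $F$ is $C^1$ and $\hat\la_k$ is continuous, the implicit function theorem shows that $\la_k$ is $C^1$, and
\[
|\la_{k,t}|\le2\la_k|F_t|\le2\la_k\|r^{-1}Z_{[\la_k]}\|\,\delta\lesssim\delta .\qedhere
\]
\end{proof}

As $Q_x\in H^1$, Proposition~\ref{prop:res} remains true with $\la_j$ in place of $\hat\la_j$. That is,
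\begin{equation}\label{eq:res}
v=\ell\pi+\sum_{j=1}^N\iota_jQ_{[\la_j]}+v^*+\varepsilon,\qquad\|\varepsilon(t)\|_{H^1}\to0 .
\end{equation}
With the convention $\la_{N+1}=0$, we write, for $2\le k\le N+1$,
\[
\mu_k=\frac{\la_k}{\la_{k-1}}=o(1),\qquad d_k=\frac{\la_k}{\la_{k-1}^2}.
\]
We split $g_k=p_k+q_k$ into an inner and an outer part:
\[
p_k=\iota_k\sum_{j>k}\iota_j(Q_{[\la_j]}-Q_\infty),\qquad
q_k=\iota_k\Big(\sum_{j<k}\iota_jQ_{[\la_j]}+v^*+\varepsilon\Big).
\]
All that we use about the inner part is the following consequence of \eqref{eq:Q}:
\begin{equation}\label{eq:p}
|p_k|+|\partial_xp_k|\lesssim\min\{1,\la_{k+1}^2r^{-2}\}.
\end{equation}

When $k$ is fixed, we write $\la,g,p,q$ for $\la_k,g_k,p_k,q_k$, and $\omega,\calL$ for $\omega_\la,\calL_\la$. Since $f'$ is Lipschitz, \eqref{eq:main} becomes
\begin{equation}\label{eq:g}
r^2\partial_tv_k=-\calL g-\NL,\qquad|\NL|\lesssim g^2,
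\end{equation}
where $\NL=f(Q_{[\la]}+g)-f(Q_{[\la]})-f'(Q_{[\la]})g$.

\subsection{Remainder estimate}

At each time, we regard \eqref{eq:g} as an ordinary differential equation for $g$.

\begin{prop}[Remainder estimate]\label{prop:rem}
There is $\theta_0\in(0,1)$ with the following property. Let $1\le k\le N$, $t\in[t_*,T_+)$, and $\la_k(t)\le S\le\infty$. If $\theta\coloneqq\|q_k(t)\|_{H^1(r<2S)}\le\theta_0$, then
\[
\|\omega g_k\|_{L^2(r<S)}\lesssim\delta+d_{k+1}+\theta/S .
\]
\end{prop}

\begin{proof}
Let $\eta=\chi_{[S]}$ and $h=\eta g$. Then $h$ is bounded, and $\int Z_{[\la]}h=0$ because $S\ge\la$. By \eqref{eq:g},
\[
\calL h=-\eta r^2\partial_tv_k-\eta\,\NL-(2\eta_xg_x+\eta_{xx}g).
\]
We multiply by $\omega$ and estimate the three terms in $L^2$. The first is at most $\delta$, since $\omega\le r^{-1}$. For the other two, note that \eqref{eq:omega} and \eqref{eq:p} give
\[
\|\omega p\|+\|\omega p_x\|\lesssim\la^{-2}\big\|r\min\{1,\la_{k+1}^2r^{-2}\}\big\|=d_{k+1}.
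\]
For $r<2S$ we have $|q|\le\theta$ and $|g|\lesssim1$, so $|\NL|\lesssim|p|+\theta|g|$. The second term is thus $O(d_{k+1}+\theta\|\omega h\|)$. The third is supported in $S\le r\le2S$, where $\omega\le1/S$, so it is $O(d_{k+1}+\theta/S)$. Lemma~\ref{lem:coer} now yields
\[
\|\omega h\|\lesssim\delta+d_{k+1}+\theta/S+\theta\|\omega h\| .
\]
The last term is finite, and we absorb it by taking $\theta_0$ small.
\end{proof}

\section{Classification}

\subsection{Modulation estimate}

We use two cutoff profiles, $\chi$ and
\[
\Gamma(r)=(1+r^2/4)e^{-r^2/4}.
\]
Fix $k$ and $\Theta\in\{\chi,\Gamma\}$. Given a positive $C^1$ function $R(t)$ on a subinterval of $[t_*,T_+)$, let $\phi=\Theta_{[R(t)]}$. Then
\begin{equation}\label{eq:phi}
0\le\phi\le1,\qquad|1-\phi|+|\phi_x|\lesssim\min\{1,r^4/R^4\}.
\end{equation}
In this section we abbreviate $\psi_{[\la]}$ to $\psi$, and we define
\[
b=\int\phi\,\psi\,g,\qquad G=\|\omega g\|_{L^2(\supp\phi)},\qquad
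\calA\phi=\phi_t+r^{-2}(\phi_{xx}-4\phi_x).
\]

\begin{prop}[Modulation estimate]\label{prop:mod}
The function $b$ is locally absolutely continuous, and for almost every $t$,
\begin{equation}\label{eq:mod}
\Big|\frac d{dt}(\log\la-b)+\int\psi\,g\,\calA\phi\Big|\lesssim\delta^2+G^2+\frac{\la^2}{R^4}.
\end{equation}
At times when $R\ge\la$, we also have
\begin{equation}\label{eq:b}
|b|\lesssim\mu_{k+1}^2+\big(1+\log(R/\la)\big)^{1/2}\|q\|_{L^2(\supp\phi)}.
\end{equation}
\end{prop}

\begin{proof}
Locally uniformly in time, $g$ is bounded, $g_x\in L^2$, and $\phi\psi$ and its derivatives are $O(r^4)$ at the origin and decay rapidly at infinity. Together with \eqref{eq:diss}, this gives the absolute continuity of $b$. It also justifies the following calculation whenever $\delta(t)<\infty$.

We have $g_t=\partial_tv_k+\frac{\la_t}\la\partial_xQ_{[\la]}$ and $\psi_t=-\frac{\la_t}\la\psi_x$. Moreover, $\calL(r^{-2}\psi)=0$ and $(r^{-2}\psi)_x=r^{-2}(\psi_x-2\psi)$. By \eqref{eq:g} and two integrations by parts,
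\[
\int\phi\psi\,\partial_tv_k=\int r^{-2}g\,\big[\psi(\phi_{xx}-4\phi_x)+2\phi_x\psi_x\big]-\int r^{-2}\phi\psi\,\NL .
\]
Using \eqref{eq:norm}, we arrive at the identity
\begin{align*}
\frac d{dt}(\log\la-b)+\int\psi g\,\calA\phi
={}&\frac{\la_t}\la\int(1-\phi)\psi\,\partial_xQ_{[\la]}\\
&+\int\Big(\frac{\la_t}\la\phi-2r^{-2}\phi_x\Big)\psi_xg+\int r^{-2}\phi\psi\,\NL .
\end{align*}

We bound the three terms on the right, using $|\la_t|\lesssim\delta$. Since $|\psi\,\partial_xQ_{[\la]}|\lesssim\la^2r^{-2}$, the first is $O(\delta\la/R^2)$ by \eqref{eq:phi}. By \eqref{eq:omega} and \eqref{eq:psi},
\[
\int_{\supp\phi}|\psi_xg|\lesssim\la^2\|\omega\|G\lesssim\la G .
\]
As $|r^{-2}\phi_x|\lesssim R^{-2}$, the second term is $O(\delta G+G\la/R^2)$. The third is $O(G^2)$, because $r^{-2}|\psi|\lesssim\omega^2$. This proves \eqref{eq:mod}.

For \eqref{eq:b}, we obtain $\int|\psi p|\lesssim\la_{k+1}^2\|\omega\|^2\lesssim\mu_{k+1}^2$ from \eqref{eq:psi} and \eqref{eq:p}. The contribution of $q$ is estimated by Cauchy--Schwarz and $\|\phi\psi\|^2\lesssim1+\log(R/\la)$.
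\end{proof}

\subsection{Proof of Theorems~\ref{thm:HMHF} and~\ref{thm:NLH}}

We begin with the inner scales; at this stage $T_+$ may still be finite. Put
\begin{equation}\label{eq:kappa}
\kappa\coloneqq4a|\gamma|=\begin{cases}16/\pi&\text{for \eqref{HMHF}},\\ 5/4&\text{for \eqref{NLH}},\end{cases}
\qquad\tau_k(t)\coloneqq\int_{t_*}^t\frac{ds}{\la_{k-1}(s)^2}
\end{equation}
for $2\le k\le N$. Since $\la_{k-1}^2\le\min\{t,T_+-t\}$ near $T_+$, we have $\tau_k\to\infty$. By Cauchy--Schwarz, \eqref{eq:orth}, and \eqref{eq:diss},
\begin{equation}\label{eq:slow}
|\log\la_{k-1}|\lesssim1+\|\la_{k-1,t}\|_{L^2_t}\,\tau_k^{1/2}=o(\tau_k).
\end{equation}

\begin{prop}[Signs and inner scales]\label{prop:inner}
For $2\le k\le N$,
\[
\iota_{k-1}\iota_k=\sgn\gamma,\qquad\log\mu_k^{-1}=(\kappa+o(1))\tau_k,\qquad\int_{t_*}^{T_+}d_k^2\,dt<\infty .
\]
\end{prop}

\begin{proof}
We use descending induction on $k$. Since $d_{N+1}=0$, we may assume that $d_{k+1}\in L^2_t$. Write $\nu=\la_{k-1}$ and $\sigma=\iota_{k-1}\iota_k$. Fix a small $\epsilon>0$, and take $\Theta=\chi$ and $R=\epsilon\nu$. The estimates below hold on an interval $[t_\epsilon,T_+)$, on which we may assume that $\mu_k\le\epsilon^3$.

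\textbf{Step 1.} We bound the right-hand side of \eqref{eq:mod}. If $T_+<\infty$, then $R\to0$, and otherwise $v^*=0$. So \eqref{eq:Q}, \eqref{eq:body}, and \eqref{eq:res} give $\|q\|_{H^1(r<4R)}\lesssim\epsilon^2$. Proposition~\ref{prop:rem} with $S=2R$ then yields
\[
G\lesssim\delta+d_{k+1}+\epsilon/\nu .
\]
Also, $\la^2/R^4\le\epsilon^2/\nu^2$.

\textbf{Step 2.} We compute the flux. On $R\le r\le2R$ we have, uniformly, $\psi=\gamma+o(1)$ and $g=\sigma Q_{[\nu]}+o(1)$. By \eqref{eq:Q}, in this region
\[
\psi g=\big(a\gamma\sigma+O(\epsilon^2)\big)\frac{r^2}{\nu^2}.
\]
Now $\int(\phi_{xx}-4\phi_x)=4$ and $|\phi_t|=|\nu_t\phi_x|/\nu\lesssim\delta/\nu$. Therefore
\[
\int\psi g\,\calA\phi=\frac{4a\gamma\sigma}{\nu^2}+O\Big(\frac{\epsilon^2}{\nu^2}+\frac{\epsilon^2\delta}\nu\Big),
\]
and \eqref{eq:mod} becomes
\[
\Big|\frac d{dt}(\log\la-b)+\frac{4a\gamma\sigma}{\nu^2}\Big|\lesssim\frac{\epsilon^2}{\nu^2}+\delta^2+d_{k+1}^2 .
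\]

\textbf{Step 3.} We integrate from $t_\epsilon$. The last two terms contribute $O(1)$. By \eqref{eq:b} we have $b=o(|\log\mu_k|)$, and by \eqref{eq:slow} we have $\log\la=\log\mu_k+o(\tau_k)$. Hence
\[
(1+o(1))\log\mu_k=\big(-4a\gamma\sigma+O(\epsilon^2)+o(1)\big)\tau_k .
\]
As $\epsilon$ is arbitrary, $\tau_k^{-1}\log\mu_k\to-4a\gamma\sigma$. Since $\log\mu_k$ is eventually negative, $\gamma\sigma>0$, and the first two claims follow. They imply
\[
\int d_k^2\,dt=\int\mu_k^2\,d\tau_k=\int e^{-(2\kappa+o(1))\tau_k}\,d\tau_k<\infty,
\]
which completes the induction.
\end{proof}

In particular, $d_2\in L^2_t$; this is trivial if $N=1$. In the next two proofs we take $k=1$, so that $q=\iota_1(v^*+\varepsilon)$.

\begin{prop}[Globality]\label{prop:global}
We have $T_+=\infty$.
\end{prop}

\begin{proof}
Suppose that $T_+<\infty$, so that $\la=\la_1\to0$. Take $\Theta=\chi$ and a constant $R$ so small that $\|v^*\|_{H^1(r<4R)}\le\theta_0/2$. Near $T_+$, Proposition~\ref{prop:rem} with $S=2R$ gives $G\lesssim_R\delta+d_2+1$. The terms $\int\psi g\,\calA\phi$ and $\la^2/R^4$ are bounded. By \eqref{eq:mod}, $\log\la-b$ is then bounded as $t\to T_+$. But \eqref{eq:b} gives $|b|\lesssim_R1+|\log\la|^{1/2}$, which contradicts $\la\to0$.
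\end{proof}

Let $v_\infty=\ell\pi+Q_\infty\sum_j\iota_j$. By \eqref{eq:res}, this is the value of $v$ at $r=\infty$, namely $m\pi$ for \eqref{HMHF} and $0$ for \eqref{NLH}.

\begin{prop}[Largest scale]\label{prop:outer}
Let $w=\iota_1(v_0-v_\infty)$. Then
\[
J(t)\coloneqq\log\la_1(t)+\gamma\int_1^{\sqrt t}w(r)\frac{dr}r
\]
has a finite limit as $t\to\infty$.
\end{prop}

\begin{proof}
Now $v^*=0$, so Proposition~\ref{prop:rem} applies with $S=\infty$ at all large times, and $\|\omega g\|\lesssim\delta+d_2$. Fix a large $T\ge1$. For $t_1>T$, take $\Theta=\Gamma$ and
\[
R(t)^2=t_1-t+T\la(t_1)^2,\qquad T\le t\le t_1 .
\]

\textbf{Step 1.} We integrate \eqref{eq:mod} over $[T,t_1]$. With $y=r^2/(4R^2)$ we have $\phi=(1+y)e^{-y}$, $y_x=2y$, and $y_t=y/R^2$. Hence
\[
\phi_t=-R^{-2}y^2e^{-y},\qquad\phi_x=-2y^2e^{-y},\qquad\phi_{xx}-4\phi_x=4y^3e^{-y},
\]
so that $\calA\phi=0$. Since $(R^{-2})_t=R^{-4}$, an integration by parts gives
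\[
\int_T^{t_1}\frac{\la^2}{R^4}dt\le\frac1T+2\int_T^{t_1}\frac{\la|\la_t|}{R^2}dt
\le\frac1T+\frac12\int_T^{t_1}\frac{\la^2}{R^4}dt+2\int_T^{t_1}\la_t^2\,dt .
\]
Using $|\la_t|\lesssim\delta$, we conclude that
\begin{equation}\label{eq:cons}
\Big|\big[\log\la-b\big]_{t=T}^{t=t_1}\Big|\lesssim\beta(T)\coloneqq\frac1T+\int_T^\infty(\delta^2+d_2^2)\,dt .
\end{equation}

\textbf{Step 2.} We let $t_1\to\infty$ with $T$ fixed. Since $R(t_1)=\sqrt T\la(t_1)$, it follows from \eqref{eq:b} and \eqref{eq:res} that $b(t_1)\to0$. To evaluate $b(T)$, consider
\[
\Xi\coloneqq\psi_{[\la(T)]}\,g(T)-\gamma w\mathbf 1_{\{r>1\}},
\]
which does not depend on $t_1$. We claim that $\Xi\in L^1$. For $r<1$ we have $\Xi=O_T(r^4)$. For $r>1$ we use \eqref{eq:Q}, \eqref{eq:psi}, and
\[
g(T)-w=\iota_1(v(T)-v_0)+Q_\infty-Q_{[\la(T)]}
\]
to get $|\Xi|\lesssim_T|v(T)-v_0|+r^{-2}$. This is integrable on $\{r>1\}$ by Cauchy--Schwarz, because $\|r(v(T)-v_0)\|\le\int_0^T\delta\,dt<\infty$.

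Since $\la(t_1)^2/t_1\to0$, we have $R(T)^2/t_1\to1$. Thus $\phi(T)\to1$ pointwise, and
\[
\big|\phi(T)-\mathbf 1_{\{r<\sqrt{t_1}\}}\big|\lesssim\min\{r^2/t_1,\,t_1/r^2\}
\]
for large $t_1$. The function $w$ is bounded and vanishes at infinity. Dominated convergence, after rescaling $r$ by $\sqrt{t_1}$ in the term containing $w$, gives
\[
b(T)=\int\phi(T)\,\Xi+\gamma\int_{r>1}\phi(T)\,w=\int\Xi+\gamma\int_1^{\sqrt{t_1}}w\,\frac{dr}r+o(1).
\]
Inserting both limits in \eqref{eq:cons}, we find
\[
\limsup_{t_1\to\infty}\Big|J(t_1)-\log\la(T)+\int\Xi\,\Big|\lesssim\beta(T).
\]
So $\limsup J$ and $\liminf J$ are finite and differ by $O(\beta(T))$. Since $\beta(T)\to0$ as $T\to\infty$, they are equal.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:HMHF} and~\ref{thm:NLH}]
If $N=0$ in Proposition~\ref{prop:res}, then $T_+=\infty$ and $\|v(t)-\ell\pi\|_\calE\to0$. For \eqref{HMHF} this forces $m=\ell$, and there is nothing more to prove. Let $N\ge1$. Then $T_+=\infty$ by Proposition~\ref{prop:global}, and we may take $t_*\ge1$.

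\textbf{Step 1.} Put $\iota=\iota_1$. By Proposition~\ref{prop:inner}, the signs agree for \eqref{HMHF}, where $\gamma>0$, and alternate for \eqref{NLH}, where $\gamma<0$. In the first case $m-\ell=\sum_j\iota_j=\iota N$. The stated decompositions now follow from \eqref{eq:res}.

\textbf{Step 2.} For \eqref{NLH} we have $w=\iota r^2u_0$ and $\gamma=-\frac5{16}$, so Proposition~\ref{prop:outer} is the asserted law for $\la_1$. For \eqref{HMHF} we have $\gamma=\frac2\pi$ and $\iota\mathbf D_0=w_r+\frac2r\sin w$. Finite energy gives $w\in L^2(r>1)$, and $|\sin w-w|\le w^2$. Hence
\[
\frac\iota\pi\int_1^{\sqrt t}\mathbf D_0\,dr-\gamma\int_1^{\sqrt t}w\,\frac{dr}r
\]
converges as $t\to\infty$, and the law for $\la_1$ follows again.

\textbf{Step 3.} Proposition~\ref{prop:inner} and \eqref{eq:slow} give
\[
\log\la_k^{-1}=(\kappa+o(1))\tau_k,\qquad2\le k\le N .
\]
For $3\le j\le N$ we have $d\tau_j/d\tau_{j-1}=\mu_{j-1}^{-2}=e^{(2\kappa+o(1))\tau_{j-1}}$. Integrating in $\tau_{j-1}$, we obtain
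\[
\log\tau_j=(2\kappa+o(1))\tau_{j-1}.
\]
Applying this for $j=k,k-1,\dots,3$ in turn yields
\[
\log^{(k-1)}\la_k^{-1}=(2\kappa+o(1))\tau_2,\qquad3\le k\le N .
\]
Replacing $t_*$ by $T_0$ changes $\tau_2$ only by a constant, while $\tau_2\to\infty$. With the values of $\kappa$ in \eqref{eq:kappa}, both theorems are proved.
\end{proof}

\end{document}
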